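\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\PP}{\mathcal P}
\newcommand{\PF}{\mathcal P_{\mathrm{fin}}}
\newcommand{\DD}{\mathcal D}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}

\begin{document}

\title[Decidability and elementary equivalence for power semigroups]{Decidability and elementary equivalence \\ for power semigroups of groups}
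\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-empty subsets of a semigroup $S$ form a semigroup $\PP(S)$ under setwise multiplication, and the finite ones form a subsemigroup $\PF(S)$. We study the first-order theories of these structures in the language whose only symbol is the product.

Dudakov proved that $\PF(G)$ interprets arithmetic when $G$ is an infinite abelian group, and asked how far this extends. We prove it for every infinite group. In fact, $\PF(G)$ interprets the whole weak second-order theory of $G$, uniformly in $G$. Hence two groups have elementarily equivalent finitary power semigroups if and only if they are equivalent in weak second-order logic. The analogous statement holds for $\PP(G)$ and full second-order logic. We also show that $\PP(S)$ and $\PF(S)$ have undecidable theories whenever $S$ has an element of infinite order or arbitrarily large subgroups, and so for every infinite cancellative semigroup.
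\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The product of two subsets $X$ and $Y$ of a semigroup $S$ is the set
\[
XY := \{xy : x \in X,\ y \in Y\}.
\]
With this operation, the non-empty subsets of $S$ make up its \evid{large power semigroup} $\PP(S)$, and the non-empty finite subsets its \evid{finitary power semigroup} $\PF(S)$. Further conventions are collected in Section~\ref{sec:prelim}, and \cite{Tri} surveys the subject.

Since the work of Tamura and Shafer \cite{TS}, the main question about these constructions has been whether $\PP(S)$ determines $S$ up to isomorphism. It does not in general \cite{Mog}, even for finite semigroups \cite{LTW-fin}. It does for inverse semigroups \cite{LT}, cancellative semigroups \cite{LTW-canc}, and monoids \cite{DL}. For a group $G$ the answer is immediate, because the units of $\PP(G)$ and of $\PF(G)$ are the singletons \cite{Sha}.

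A second line of research treats power semigroups as first-order structures. The language contains the product and nothing else, so there is no symbol for union, inclusion, or membership.

\begin{problem}
\label{prob:decidability}
For which semigroups $S$ is the first-order theory of $\PF(S)$, or that of $\PP(S)$, decidable?
\end{problem}

Choffrut and Grigorieff proved that the theory of $\PP(S)$ is undecidable when $S$ is the additive monoid $\mathbb N$ \cite{CG1} or a free monoid on at least two letters \cite{CG2}. On the finitary side, Dudakov interpreted arithmetic in $\PF(S)$ for commutative cancellative monoids with an element of infinite order \cite{Dud21}, for abelian torsion groups of unbounded exponent \cite{Dud22}, and eventually for all infinite abelian groups (see \cite{Dud24}). In \cite{Dud24} he asks about wider classes, and shows that the result does not extend to all infinite commutative monoids. To our knowledge, the case of arbitrary groups has remained open. It does not reduce to the abelian case, since an infinite group need not have an infinite abelian subgroup.

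Behind Problem~\ref{prob:decidability} lies a first-order version of the question of Tamura and Shafer.

\begin{problem}
\label{prob:elementary}
Given a class $\mathcal O$ of semigroups, characterize the pairs $H, K \in \mathcal O$ for which
\begin{enumerate}
\item[(i)] $\PP(H)$ and $\PP(K)$ are elementarily equivalent;
\item[(ii)] $\PF(H)$ and $\PF(K)$ are elementarily equivalent.
\end{enumerate}
\end{problem}

For a group $G$, there are two obvious bounds. The theory of $\PF(G)$ contains the first-order theory of $G$, through the units, and it is contained in the weak second-order theory of $G$. The obstacle to closing the gap is that membership need not be definable. For instance, the map
\[
X \mapsto X + (\max X - \min X)
\]
is an automorphism of the finitary power semigroup of $(\mathbb Z, +)$ that fixes every singleton and sends $\{0,1\}$ to $\{1,2\}$ (see \cite{TW} for the full automorphism group).

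We show that the upper bound is nevertheless attained by every infinite group (Theorems~\ref{thm:large} and~\ref{thm:finitary}). This solves both parts of Problem~\ref{prob:elementary} for the class of groups (Corollaries~\ref{cor:large} and~\ref{cor:finitary}) and extends Dudakov's theorem to all infinite groups (Corollary~\ref{cor:arithmetic}). A comparable phenomenon was found by Kharlampovich and Myasnikov \cite{KM} for group algebras of free groups, where addition is part of the language.

It follows that each finitely presented group $G$ is singled out, among all groups, by one first-order sentence about $\PF(G)$ (Corollary~\ref{cor:fp}). By contrast, ZFC does not decide whether finitely generated groups are determined by the first-order theories of their large power semigroups (Corollary~\ref{cor:independence}). Finally, we solve Problem~\ref{prob:decidability} for all semigroups with an element of infinite order or with arbitrarily large subgroups (Theorem~\ref{thm:undecidable}). We do not solve it for periodic semigroups whose subgroups have bounded order.

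Our main tool is the notion of a \textit{switch}, developed in Section~\ref{sec:switches}. It builds on a technique from the isomorphism problem, in which one studies an equation $AY = B$ with very few solutions by adding or deleting a redundant point. Liu and Tringali \cite[Section~3]{LT} use equations with one solution, and Li, Tringali, and Wang \cite[Section~2]{LTW-canc} use equations with two. What we add is a way to prescribe solution sets in an arbitrary infinite group, together with a first-order test that two pairs of solutions differ in the same point.

\section{Preliminaries}
\label{sec:prelim}

We write $xY$ for $\{x\}Y$ and $Yx$ for $Y\{x\}$. For subsets $X$ and $Y$ of a group $G$, we put $X^{-1} := \{x^{-1} : x \in X\}$ and define
\[
X \preceq Y \iff gX \subseteq Y \text{ for some } g \in G,
\qquad
X \sim Y \iff gX = Y \text{ for some } g \in G.
\]
Translates are left translates unless stated otherwise.

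All structures are considered in the language of one binary operation, and $\equiv$ denotes elementary equivalence. We refer to \cite{Hod} for interpretations. A \evid{second-order sentence} may quantify over relations of any finite arity. We write $G \models_2 \varphi$ if $\varphi$ holds in $G$ when these quantifiers range over all relations, and $G \models_w \varphi$ if it holds when they range over finite relations. Two groups are \evid{second-order equivalent} if they agree on all sentences under $\models_2$, and \evid{weakly second-order equivalent} if they agree under $\models_w$.

\begin{remark}
\label{rem:easy}
A first-order sentence about $\PP(G)$ can be rewritten, effectively and independently of $G$, as a second-order sentence about $G$. The same rewriting works for $\PF(G)$ and $\models_w$. So (weakly) second-order equivalent groups have elementarily equivalent large (finitary) power semigroups.

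If $G$ is finite and $H$ is any group, then each of $\PP(G) \equiv \PP(H)$ and $\PF(G) \equiv \PF(H)$ forces the two power semigroups to be isomorphic. Passing to units gives $G \cong H$.
\end{remark}

A \evid{word} over a group $G$ is a formal product of variables, inverses of variables, and elements of $G$. An inequation $w \ne w'$ between words is \evid{simple} if some variable, counted together with its inverse, occurs exactly once in the two sides combined. Once the other variables have been assigned, exactly one value of that variable violates the inequation.

\begin{lemma}
\label{lem:generic}
Any $m$ simple inequations have a common solution in every group with more than $m$ elements.
\end{lemma}

\begin{proof}
Let $n$ be the number of variables, and let them range over a fixed set of $m+1$ elements. Each inequation is violated by at most $(m+1)^{n-1}$ of the $(m+1)^n$ assignments.
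\end{proof}

\section{Switches}
\label{sec:switches}

A first-order formula about a power semigroup cannot mention the points of a set. In this section we describe a substitute: a system of equations that adds or removes one fixed point.

\begin{definition}
\label{def:switch}
Let $S$ be a semigroup, and let $\DD$ be $\PP(S)$ or $\PF(S)$. A \evid{system} is a triple $\bA = (A_1, A_2, A_3)$ of elements of $\DD$. For $Y, Z \in \DD$, we write
\[
Y \equiv_\bA Z \iff A_iY = A_iZ \text{ for } i = 1,2,3,
\]
and we denote the equivalence class of $Z$ by $[Z]_\bA$.

Let $\mathcal C = [Z]_\bB$ be a class of a system $\bB$. A system $\bA$ is a \evid{switch} on $\mathcal C$ if $[Y]_\bA$ is a two-element subfamily of $\mathcal C$ for every $Y \in \mathcal C$.
\end{definition}

Being a switch on $[Z]_\bB$ is a first-order property of $\bA$, $\bB$, and $Z$.

\begin{remark}
\label{rem:convex}
Setwise multiplication distributes over unions. Hence every class is closed under binary unions, and contains each set lying between two of its members. In particular, a class with exactly two members has the form $\{Y, Y \cup \{r\}\}$ with $r \notin Y$.
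\end{remark}

The point $r$ need not be determined by the system. In $(\mathbb Z,+)$, if all three components equal $\{0,1\}$, then $\{n-1,n+1\}$ and $\{n-1,n,n+1\}$ form a class for every $n$. The ambient class in Definition~\ref{def:switch} removes this ambiguity.

\begin{proposition}
\label{prop:switch}
If $\bA$ is a switch on $\mathcal C$, then there is a point $r \in S$ such that
\[
[Y]_\bA = \{Y \setminus \{r\},\ Y \cup \{r\}\},
\qquad\text{for every } Y \in \mathcal C.
\]
\end{proposition}

\begin{proof}
Let $\{Y_0, Y_0 \cup \{r\}\}$ and $\{Y_1, Y_1 \cup \{s\}\}$ be two classes of $\bA$ contained in $\mathcal C$, with $r \notin Y_0$ and $s \notin Y_1$. By Remark~\ref{rem:convex}, it suffices to prove that $r = s$.

The union $T := Y_0 \cup Y_1 \cup \{r,s\}$ belongs to $\mathcal C$. For each $i$ we have
\[
A_i r \subseteq A_iY_0 \subseteq A_i(T \setminus \{r\}),
\]
so $T \setminus \{r\} \equiv_\bA T$. In the same way, $T \setminus \{s\} \equiv_\bA T$. Since $[T]_\bA$ has only two members, $r = s$.
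\end{proof}

We say that the switch \evid{flips} $r$. The next proposition provides as many switches as we need.

\begin{proposition}
\label{prop:realization}
Let $U$ and $V$ be disjoint finite subsets of a group $G$, and let $R_1, \ldots, R_m$ be non-empty subsets of $V$. Assume that $|G|$ exceeds a finite bound depending only on $|U|$, $|V|$, and $m$. Then there are a non-empty finite set $Z$ with $U \subseteq Z \subseteq G \setminus V$, and systems $\bA_1, \ldots, \bA_m$ whose components are finite and contain $1$, such that
\begin{equation}
\label{eq:realization}
Y \equiv_{\bA_j} Z \cup W
\iff
Y \setminus R_j = (Z \cup W) \setminus R_j
\end{equation}
for all $j$, all $W \subseteq V$, and all $Y \in \PP(G)$.
\end{proposition}

\begin{proof}
Call each pair $\beta = (j,i)$ with $1 \le j \le m$ and $1 \le i \le 3$ a \textit{block}, and give it two variables $a_\beta$ and $b_\beta$. Once these are assigned values in $G$, we put
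\[
A_\beta := \{1, a_\beta, b_\beta\},
\qquad
H_\beta := \{a_\beta^{-1},\ b_\beta^{-1}a_\beta,\ a_\beta^{-1}b_\beta\}R_j,
\qquad
Z := U \cup \bigcup_\beta H_\beta,
\]
as well as
\[
\bA_j := (A_{(j,1)}, A_{(j,2)}, A_{(j,3)}),
\qquad
\Omega := Z \cup V,
\qquad
N_\beta := (\{a_\beta, b_\beta\}\Omega) \setminus R_j.
\]

The definitions present each element of $\Omega$ as the value of a word involving at most one block. Fix $\beta = (j,i)$, and write $a$ and $b$ for its variables. For $r \in R_j$, multiplying the three corresponding words of $H_\beta$ by $a$ and by $b$ gives
\begin{equation}
\label{eq:six}
r, \quad ab^{-1}ar, \quad br,
\qquad\text{and}\qquad
ba^{-1}r, \quad ar, \quad ba^{-1}br.
\end{equation}
Let $L_\beta$ consist of the words in Eq.~\eqref{eq:six} other than $r$, together with the words $a\omega$ and $b\omega$, where $\omega$ runs over the words for $\Omega$ that do not involve $\beta$. Every element of $N_\beta$ is the value of a word in $L_\beta$. Moreover, each word in $L_\beta$ involves at most one block besides $\beta$, and contains one of the variables of $\beta$ exactly once.

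We impose the following inequations, all of which are simple:
\begin{itemize}
\item $h \ne v$, for each word $h$ for some $H_\beta$ and each $v \in V$;
\item $w \ne w'$, for each $w \in L_\beta$ and each $w' \in L_{\beta'}$ that does not involve $\beta$.
\end{itemize}
Their number is bounded in terms of $|U|$, $|V|$, and $m$, so Lemma~\ref{lem:generic} gives a solution. The first family ensures that $Z \cap V = \emptyset$. A word in $L_{(j,1)}$ misses at least one of the blocks $(j,2)$ and $(j,3)$, so the second family ensures that
\begin{equation}
\label{eq:three}
N_{(j,1)} \cap N_{(j,2)} \cap N_{(j,3)} = \emptyset,
\qquad\text{for every } j.
\end{equation}

Fix $j$ and $W \subseteq V$, and put $Y_1 := Z \cup W$. In what follows, $\beta$ ranges over the three blocks $(j,i)$.

By Eq.~\eqref{eq:six}, we have $A_\beta R_j \subseteq A_\beta H_\beta \subseteq A_\beta Z$. If $Y \setminus R_j = Y_1 \setminus R_j$, then $Y$ and $Y_1$ both contain $Z$, and it follows that $Y \equiv_{\bA_j} Y_1$.

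Conversely, suppose that $Y \equiv_{\bA_j} Y_1$. Then
\[
Y \subseteq A_\beta Y = A_\beta Y_1 \subseteq \Omega \cup N_\beta
\]
for all three blocks, so $Y \subseteq \Omega$ by Eq.~\eqref{eq:three}. Given $y \in G \setminus R_j$, use Eq.~\eqref{eq:three} again to choose $\beta$ with $y \notin N_\beta$. Then $y \notin \{a_\beta, b_\beta\}\Omega$, and therefore
\[
y \in Y \iff y \in A_\beta Y \iff y \in A_\beta Y_1 \iff y \in Y_1.
\]
This proves Eq.~\eqref{eq:realization}.
\end{proof}

\section{Anchors}
\label{sec:anchors}

In this section, $G$ is an infinite group and $\DD$ stands for one of the constructions $\PP$ and $\PF$. A set or relation is \evid{admissible} if it is arbitrary in the first case and finite in the second. We show that second-order logic over $G$ can be recovered from a small part of the relation $\preceq$.

\begin{definition}
\label{def:patterns}
We say that $\DD$ \evid{defines patterns} if, for each $k \ge 1$, there is a first-order formula $\sigma_k(X,Y)$ such that, for every infinite group $G$ and all $X, Y \in \DD(G)$,
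\[
\DD(G) \models \sigma_k(X,Y) \iff |X| = k \text{ and } X \preceq Y.
\]
\end{definition}

Under this assumption, $\sigma_k(X,X)$ expresses that $|X| = k$. Below, ``definable'' means definable by a formula built from the $\sigma_k$ that does not depend on $G$.

A finite set $Q \subseteq G$ is a \evid{Sidon set} if no two distinct two-element subsets of $Q$ are translates of each other. An \evid{anchor} is a Sidon set with eight elements. For fixed $m \ge 2$, being an $m$-element Sidon set is definable: it says that $|Q| = m$ and that there are $\binom m2$ two-element sets $X \preceq Q$, pairwise incomparable under $\preceq$.

The set $\{q_1, \ldots, q_m\}$ is an $m$-element Sidon set as soon as
\begin{equation}
\label{eq:sidon}
q_i \ne q_j
\quad\text{and}\quad
q_i^{-1}q_j \ne q_k^{-1}q_l,
\qquad\text{whenever } i \ne j,\ k \ne l,\ \{i,j\} \ne \{k,l\}.
\end{equation}
These inequations are simple, so anchors exist by Lemma~\ref{lem:generic}.

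\begin{lemma}
\label{lem:sidon}
If $Q$ is a Sidon set and $g \ne 1$, then $|gQ \cap Q| \le 2$. Hence, if $gQ \subseteq Q \cup F$ and $|F| \le |Q| - 3$, then $g = 1$.
\end{lemma}

\begin{proof}
Let $x, y \in Q$ be distinct, with $gx, gy \in Q$. The Sidon property gives $\{gx, gy\} = \{x,y\}$, so $y = gx$. Thus $y$ is determined by $x$, and there is no third such point.
\end{proof}

Fix an anchor $Q$, to be used as a parameter, and put $D := G \setminus Q$. If $F \subseteq D$ and $|F| \le 5$, we call each translate of $Q \cup F$ a \evid{name} of $F$. For $j \le 5$, the names of the $j$-element subsets of $D$ are exactly the sets $X$ with $|X| = 8 + j$ and $Q \preceq X$. By Lemma~\ref{lem:sidon},
\[
Q \cup F \preceq Q \cup F' \iff F \subseteq F',
\qquad\text{for all } F, F' \subseteq D \text{ with } |F|, |F'| \le 5.
\]
So, if $\DD$ defines patterns, then $D$ is interpreted in $\DD(G)$ by the names of its one-element subsets, modulo $\sim$. The subsets of $D$ with at most five elements are interpreted too, along with their membership relation. From now on, we let formulas speak about these objects through their names.

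\begin{lemma}
\label{lem:group}
If $\DD$ defines patterns, then the relation $x^{-1}y = u^{-1}v$ on $D^4$ is definable from $Q$.
\end{lemma}

\begin{proof}
Let $F \subseteq D$ have four or five elements. Say that $Y \in \DD(G)$ is \textit{pinned} to $F$ if
\[
|Y| = |F|, \qquad Y \preceq Q \cup F,
\qquad\text{and}\qquad
Y \not\preceq Q \cup (F \setminus \{f\}) \ \text{ for every } f \in F.
\]
This condition is definable. It implies that $Y \sim F$, because a translate of $Y$ inside $Q \cup F$ must contain every point of $F$.

We claim that $x^{-1}y = u^{-1}v$ if and only if there are four-element sets $H \subseteq D \setminus \{x,y\}$ and $H' \subseteq D \setminus \{u,v\}$, and sets $Y_0, Y_1, Y_2 \in \DD(G)$, such that:
\begin{itemize}
\item $Y_0$ is a Sidon set, pinned to $H$ and to $H'$;
\item $Y_1$ is pinned to $H \cup \{x\}$ and to $H' \cup \{u\}$;
\item $Y_2$ is pinned to $H \cup \{y\}$ and to $H' \cup \{v\}$.
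\end{itemize}

Suppose that such sets exist. Then $H$ is a Sidon set, and there are $g, g_1 \in G$ with $gH = H'$ and $g_1(H \cup \{x\}) = H' \cup \{u\}$. Since $g^{-1}g_1H \subseteq H \cup \{g^{-1}u\}$, Lemma~\ref{lem:sidon} gives $g_1 = g$, whence $gx = u$. Likewise $gy = v$, and so $x^{-1}y = u^{-1}v$.

Conversely, suppose that $gx = u$ and $gy = v$ for some $g \in G$, and put $E := Q \cup g^{-1}Q \cup \{x,y\}$. By Lemma~\ref{lem:generic} and Eq.~\eqref{eq:sidon}, there is a four-element Sidon set $H$, disjoint from $E$, with $h^{-1}h' \notin E^{-1}E$ for all distinct $h, h' \in H$. If $c \ne 1$, then $cH$ has at most two points in $H$ and at most one in $E$, so $cH \nsubseteq E \cup H$.

Let $F$ be any of $H$, $H \cup \{x\}$, and $H \cup \{y\}$. By the above, the only translate of $F$ inside $E \cup H$ is $F$ itself. As $E \cup H$ contains both $Q \cup F$ and $g^{-1}Q \cup F$, the set $F$ is pinned to $F$ and to $gF$. We may therefore take $H' := gH$, and take these three sets $F$ as $Y_0$, $Y_1$, and $Y_2$.
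\end{proof}

To encode large sets, we need to spread their pieces apart.

\begin{lemma}
\label{lem:scatter}
Let $n \ge 1$, let $E \subseteq G$ be finite, and let $(C_\alpha)_{\alpha \in I}$ be a family of finite subsets of $G$ with $|I| \le |G|$. There are elements $t_{i,\alpha} \in G$, for $0 \le i \le n$ and $\alpha \in I$, such that each $t_{i,\alpha}C_\alpha$ is disjoint from $E$, and the sets
\[
\Delta_i := \bigcup_{\alpha \ne \beta} (t_{i,\alpha}C_\alpha)^{-1}(t_{i,\beta}C_\beta),
\qquad 0 \le i \le n,
\]
are disjoint from $E$ and from each other.
\end{lemma}

\begin{proof}
Well-order the variables $t_{i,\alpha}$ so that each has fewer than $|G|$ predecessors. The requirements amount to a family of inequations. Each of them involves at most four variables, and each of these variables occurs in it exactly once. Any given finite set of variables supports only finitely many of the inequations.

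Attach each inequation to its last variable. Since $G$ is infinite, fewer than $|G|$ inequations are attached to any one variable, and each of them excludes a single value. We can thus assign the variables by recursion.
\end{proof}

For $X_0, X_1 \in \DD(G)$, let
\[
\langle X_0, X_1 \rangle := \{x \in D : Q \cup \{x\} \preceq X_0 \text{ and } Q \cup \{x\} \preceq X_1\}.
\]

\begin{lemma}
\label{lem:subsets}
The sets $\langle X_0, X_1 \rangle$ are exactly the admissible subsets of $D$.
\end{lemma}

\begin{proof}
Fix $q \in Q$. We have $\langle X_0, X_1 \rangle \subseteq qX_0^{-1}X_0$, so this set is finite if $X_0$ is. Also, $\langle \{1\}, \{1\} \rangle = \emptyset$.

Let $A \subseteq D$ be non-empty and admissible. Apply Lemma~\ref{lem:scatter} with $n = 1$, $E = Q^{-1}Q$, and $C_a = Q \cup \{a\}$ for $a \in A$, and put
\[
X_i := \bigcup_{a \in A} t_{i,a}C_a \in \DD(G),
\qquad i = 0, 1.
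\]
Clearly $A \subseteq \langle X_0, X_1 \rangle$.

Suppose that $x \in D$ and $g(Q \cup \{x\}) \subseteq X_i$. Since $(gQ)^{-1}(gQ) = E$ is disjoint from $\Delta_i$, the set $gQ$ lies inside a single $t_{i,a}C_a$. Lemma~\ref{lem:sidon} then gives $g = t_{i,a}$. If $gx \in t_{i,a}C_a$, then $x = a$. Otherwise $q^{-1}x = (gq)^{-1}(gx) \in \Delta_i$. Hence $\langle X_0, X_1 \rangle \setminus A$ is contained in $q(\Delta_0 \cap \Delta_1) = \emptyset$.
\end{proof}

For $T, T_1, \ldots, T_n \subseteq D$, let
\[
\rho(T, T_1, \ldots, T_n) := \bigcup_{t \in T} (t^{-1}T_1) \times \cdots \times (t^{-1}T_n) \subseteq G^n.
\]

\begin{lemma}
\label{lem:relations}
The admissible subsets of $G^n$ are exactly the intersections of $n+1$ relations $\rho(T, T_1, \ldots, T_n)$ with admissible arguments.
\end{lemma}

\begin{proof}
Finite arguments give finite relations. Conversely, let $R \subseteq G^n$ be admissible. Apply Lemma~\ref{lem:scatter} with $E = Q$ and $C_r = \{1, r_1, \ldots, r_n\}$ for $r = (r_1, \ldots, r_n) \in R$. For $0 \le i \le n$, let $\rho_i$ be the relation with arguments
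\[
T := \{t_{i,r} : r \in R\}
\quad\text{and}\quad
T_l := \{t_{i,r}r_l : r \in R\}, \quad 1 \le l \le n.
\]
These are admissible subsets of $D$, and $R \subseteq \rho_i$.

Let $g = (g_1, \ldots, g_n) \in \rho_i$. There is an $r \in R$ such that each $g_l$ has the form $t_{i,r}^{-1}t_{i,s}s_l$, for some $s \in R$ depending on $l$. If $s = r$ for every $l$, then $g = r$. So, if $g \notin R$, then some entry of $g$ lies in $\Delta_i$. Since $n$ entries cannot meet $n+1$ pairwise disjoint sets, $\rho_0 \cap \cdots \cap \rho_n = R$.
\end{proof}

\begin{proposition}
\label{prop:translation}
Suppose that $\DD$ defines patterns. Then $G$ and its admissible relations are interpreted in $\DD(G)$ by formulas independent of $G$, with any anchor as the only parameter.

In particular, there is a computable map $\varphi \mapsto \varphi^\DD$ from second-order to first-order sentences with the following property. For every infinite group $G$, we have $\DD(G) \models \varphi^\DD$ if and only if $\varphi$ holds in $G$ with its relation variables ranging over the admissible relations.
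\end{proposition}

\begin{proof}
Let a pair $(x,y) \in D^2$ represent $x^{-1}y$. Since $D$ is cofinite, for all $g, h \in G$ there are $x, y, z \in D$ with $g = x^{-1}y$ and $h = y^{-1}z$, and then $gh = x^{-1}z$. By Lemma~\ref{lem:group}, this interprets the group $G$.

Membership in $\langle X_0, X_1 \rangle$ is definable by means of $\sigma_9$, so Lemma~\ref{lem:subsets} interprets the admissible subsets of $D$. A tuple $g$ belongs to $\rho(T, T_1, \ldots, T_n)$ if and only if there are $t \in T$ and $u_l \in T_l$ such that $(t, u_l)$ represents $g_l$ for every $l$. So Lemma~\ref{lem:relations} interprets the admissible $n$-ary relations on $G$, effectively in $n$.

Let $\varphi^\DD$ say that the translation of $\varphi$ under this interpretation holds for every anchor $Q$. As anchors exist, this sentence has the required property.
\end{proof}

\section{Elementary equivalence for groups: the infinitary case}
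\label{sec:large}

For large power semigroups, the relation $\preceq$ can be read off from products with complements. A related test for complements of singletons appears in \cite[Section~4]{DL}.

\begin{lemma}
\label{lem:large}
The construction $\PP$ defines patterns.
\end{lemma}

\begin{proof}
The set $G$ is the zero of $\PP(G)$, so it is definable. We claim that
\[
X \preceq X' \iff \text{for all } Y \in \PP(G), \text{ if } XY = G \text{ then } X'Y = G.
\]
If $gX \subseteq X'$ and $XY = G$, then $X'Y \supseteq gXY = G$. For the converse, we may assume that $X' \ne G$. Put $Y := G \setminus X'^{-1}$. Then $1 \notin X'Y$, so there is an element $s \notin XY$. This means that $X^{-1}s \subseteq X'^{-1}$, that is, $s^{-1}X \subseteq X'$.

Finally, $|X| \ge k$ if and only if there is a chain $X_1 \preceq \cdots \preceq X_k \preceq X$ with $X_{i+1} \not\preceq X_i$ for all $i < k$. Indeed, if $|X| \ge k$, then nested subsets of sizes $1, \ldots, k$ form such a chain. If $X$ is finite, then the sizes along any such chain strictly increase.
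\end{proof}

\begin{theorem}
\label{thm:large}
There is a computable map $\varphi \mapsto \varphi^{\ast}$ from second-order to first-order sentences such that
\[
G \models_2 \varphi \iff \PP(G) \models \varphi^{\ast},
\qquad\text{for every infinite group } G.
\]
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:large} with Proposition~\ref{prop:translation}.
\end{proof}

\begin{corollary}
\label{cor:large}
Two groups $G$ and $H$ satisfy $\PP(G) \equiv \PP(H)$ if and only if they are second-order equivalent.
\end{corollary}

\begin{proof}
Remark~\ref{rem:easy} gives the ``if'' part, and also the ``only if'' part when one of the groups is finite. The remaining case follows from Theorem~\ref{thm:large}.
\end{proof}

To compare these equivalences with isomorphism, we use a Baire category argument of the kind developed by Osin \cite{Osi}.

\begin{example}
\label{exa:baire}
For $J \subseteq \mathbb Z$, let
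\[
G_J := \langle a, b, t \mid a \text{ commutes with } t^jbt^{-j} \text{ for all } j \in J \rangle.
\]
This is a semidirect product of a right-angled Artin group, on the generators $t^iat^{-i}$ and $t^ibt^{-i}$, by $\mathbb Z$. So $a$ commutes with $t^jbt^{-j}$ only if $j \in J$, and $J$ can be recovered from the triple $(a,b,t)$. Consequently, each isomorphism type occurs for only countably many $J$. Replacing $b$ by $tbt^{-1}$ shows that $G_J \cong G_{J-1}$.

The word problem of $G_J$ is computably enumerable in $J$, uniformly. Hence, for each sentence $\varphi$, the set $\{J : G_J \models_w \varphi\}$ is Borel in $2^{\mathbb Z}$, and the set $\{J : G_J \models_2 \varphi\}$ is projective. Both are invariant under the shift, which is topologically transitive. By the topological zero-one law \cite[Theorem~8.46]{Kec}, an invariant set with the Baire property is meagre or comeagre.

As there are countably many sentences, a comeagre set of indices $J$ gives groups with the same weak second-order theory. We thus obtain uncountably many pairwise non-isomorphic, weakly second-order equivalent groups on three generators. If every projective set has the Baire property, then the same holds with second-order equivalence.
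\end{example}

\begin{corollary}
\label{cor:independence}
If ZFC is consistent, then it neither proves nor refutes that any two finitely generated groups with elementarily equivalent large power semigroups are isomorphic.
\end{corollary}

\begin{proof}
Ajtai \cite{Ajt} proved that, under the axiom of constructibility, second-order equivalent countable structures in a finite language are isomorphic. The statement then holds by Corollary~\ref{cor:large}. Shelah \cite{She} proved that it is consistent, relative to ZFC, that every projective set has the Baire property. The statement then fails by Example~\ref{exa:baire} and Remark~\ref{rem:easy}.
\end{proof}

\section{Elementary equivalence for groups: the finitary case}
\label{sec:finitary}

Complements are not available in $\PF(G)$, and we use switches in their place. For $k \ge 2$, let $\gamma_k(X,X')$ be the first-order formula asserting that there are systems $\bB, \bA_1, \ldots, \bA_k$ and sets $Z \equiv_\bB Z'$ with the following properties:
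\begin{enumerate}
\item[(a)] Each $\bA_i$ is a switch on $[Z]_\bB$. We write $[Z]_{\bA_i} = \{Z, Z_i\}$ and $[Z']_{\bA_i} = \{Z', Z_i'\}$.
\item[(b)] The sets $Z_1, \ldots, Z_k$ are pairwise distinct.
\item[(c)] $XZ_1 = \cdots = XZ_k \ne XZ$ and $X'Z_1' = \cdots = X'Z_k' \ne X'Z'$.
\end{enumerate}

\begin{lemma}
\label{lem:common}
Let $G$ be an infinite group, and let $X, X' \in \PF(G)$. Then $\gamma_k(X,X')$ holds in $\PF(G)$ if and only if there is a $k$-element set $F \subseteq G$ with $F \preceq X$ and $F \preceq X'$.
\end{lemma}

\begin{proof}
Suppose that $\gamma_k(X,X')$ holds. By Proposition~\ref{prop:switch}, each $\bA_i$ flips a point $r_i$, and this point is the same at $Z$ and at $Z'$. By (b), the $r_i$ are pairwise distinct.

We first check that no $r_i$ lies in $Z$. Suppose that $r_i \in Z$, and pick $j \ne i$. If $r_j \in Z$, then $Z = Z_i \cup Z_j$. If $r_j \notin Z$, then $Z_i \subseteq Z \subseteq Z_j$. In both cases $XZ_i = XZ_j$ forces $XZ = XZ_i$, against (c).

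So $Z_i = Z \cup \{r_i\}$ for every $i$. By (c), there is an element $t \notin XZ$ that belongs to every $XZ_i$, and hence to every $Xr_i$. Thus $tF \subseteq X$, where $F := \{r_1^{-1}, \ldots, r_k^{-1}\}$. The same argument at $Z'$ gives $F \preceq X'$.

For the converse, note that translating $X$ or $X'$ does not affect (c). We may therefore assume that $X^{-1} \cap X'^{-1}$ contains $k$ distinct points $r_1, \ldots, r_k$. Put
\[
V := X^{-1} \cup X'^{-1}
\quad\text{and}\quad
U := (X^{-1}XV \cup X'^{-1}X'V) \setminus V.
\]
Apply Proposition~\ref{prop:realization} to the subsets $V, \{r_1\}, \ldots, \{r_k\}$ of $V$. We obtain a finite set $Z_\ast$ with $U \subseteq Z_\ast \subseteq G \setminus V$, and systems $\bB, \bA_1, \ldots, \bA_k$, such that
\[
[Z_\ast]_\bB = \{Z_\ast \cup W : W \subseteq V\}
\]
and $\bA_i$ is a switch on this class that flips $r_i$. Set
\[
Z := Z_\ast \cup (V \setminus X^{-1})
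\quad\text{and}\quad
Z' := Z_\ast \cup (V \setminus X'^{-1}).
\]
Then $Z_i = Z \cup \{r_i\}$ and $Z_i' = Z' \cup \{r_i\}$, so (a) and (b) hold.

The set $Z$ is disjoint from $X^{-1}$ and contains $X^{-1}XV \setminus X^{-1}$. Let $w \in XV \setminus XZ$. Then $X^{-1}w$ is a subset of $X^{-1}XV$ that misses $Z$, so $X^{-1}w \subseteq X^{-1}$. As $X$ is finite, equality holds. Hence $r_i \in X^{-1}w$, that is, $w \in Xr_i$. This shows that
\[
XZ_i = XZ \cup XV,
\qquad\text{for every } i.
\]
The right-hand side contains $1$, while $XZ$ does not. This is the first half of (c), and the second half is proved in the same way.
\end{proof}

\begin{theorem}
\label{thm:finitary}
The construction $\PF$ defines patterns. Consequently, there is a computable map $\varphi \mapsto \varphi^{\dagger}$ from second-order to first-order sentences such that
\[
G \models_w \varphi \iff \PF(G) \models \varphi^{\dagger},
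\qquad\text{for every infinite group } G.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:common}, $\gamma_k(X,X)$ says that $|X| \ge k$. So we may take $\neg\gamma_2(X,X)$ for $\sigma_1(X,Y)$, and
\[
\gamma_k(X,Y) \wedge \neg\gamma_{k+1}(X,X)
\]
for $\sigma_k(X,Y)$ when $k \ge 2$. Now apply Proposition~\ref{prop:translation}.
\end{proof}

\begin{corollary}
\label{cor:finitary}
Two groups $G$ and $H$ satisfy $\PF(G) \equiv \PF(H)$ if and only if they are weakly second-order equivalent.
\end{corollary}

\begin{proof}
This follows from Remark~\ref{rem:easy} and Theorem~\ref{thm:finitary}.
\end{proof}

\begin{corollary}
\label{cor:arithmetic}
For every infinite group $G$, the semigroup $\PF(G)$ interprets $(\mathbb N, +, \times)$, with any anchor as the only parameter, and true arithmetic is many-one reducible to its first-order theory. If $G$ is also finitely presented, then the two theories are many-one equivalent.
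\end{corollary}

\begin{proof}
Represent natural numbers by finite subsets of $G$. Equality of cardinalities, addition, and multiplication are all expressed by the existence of suitable finite bijections. So the first assertion follows from Theorem~\ref{thm:finitary} and Proposition~\ref{prop:translation}.

If $G$ is finitely presented, then its word problem is computably enumerable, hence arithmetical. Coding finite sets of words by numbers then interprets $\PF(G)$ in arithmetic.
\end{proof}

\begin{corollary}
\label{cor:fp}
For each finitely presented group $G$, there is a first-order sentence $\theta$ such that, for every group $H$,
\[
\PF(H) \models \theta \iff H \cong G.
\]
\end{corollary}

\begin{proof}
If $G$ is finite, let $\theta$ describe $\PF(G)$ up to isomorphism and use Remark~\ref{rem:easy}.

Let $G$ be infinite, with generators $g_1, \ldots, g_n$. In an infinite group $H$, weak second-order logic provides arithmetic, as in the previous proof. It also provides finite sequences of elements of $H$, viewed as functions on finite linear orders. It can therefore define the value of the word with a given code number at a given $n$-tuple. The set of words that are trivial in $G$ is arithmetical. So one sentence $\varphi$ says that $H$ is generated by an $n$-tuple satisfying exactly the same relations as $g_1, \ldots, g_n$.

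A zero of $\PF(H)$ is invariant under all translations, so $\PF(H)$ has a zero if and only if $H$ is finite. Let $\theta$ be the conjunction of $\varphi^{\dagger}$ and the sentence saying that there is no zero.
\end{proof}

For example, the free groups of ranks two and three are elementarily equivalent \cite{KM06, Sel}, but their finitary power semigroups are not. By Example~\ref{exa:baire} and Remark~\ref{rem:easy}, Corollary~\ref{cor:fp} fails for finitely generated groups, even if $\theta$ is replaced by a complete theory.

\section{Undecidability beyond groups}
\label{sec:semigroups}

We now return to Problem~\ref{prob:decidability}. We rely on the classical theorem that the theory of finite sets with two equivalence relations is \evid{hereditarily undecidable} (see \cite{ELTT}). This means that no decidable subset of that theory contains all the logically valid sentences of its language.

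\begin{lemma}
\label{lem:equivalences}
Let $R$ be a non-empty finite subset of a group $G$, and let $\varepsilon_1$ and $\varepsilon_2$ be equivalence relations on $R$. Assume that $|G|$ exceeds a finite bound depending only on $|R|$. Then there are $Z, X_1, X_2 \in \PF(G)$ with $Z \cap R = \emptyset$, and systems $\bB$ and $\bA_r$ ($r \in R$) whose components are finite and contain $1$, such that the following hold in $\PP(G)$:
\begin{enumerate}
\item[(i)] $[Z]_\bB = \{Z \cup W : W \subseteq R\}$, and $[Z]_{\bA_r} = \{Z, Z \cup \{r\}\}$ for each $r \in R$;
\item[(ii)] for $k = 1,2$ and $r, r' \in R$, we have $X_k(Z \cup \{r\}) = X_k(Z \cup \{r'\})$ if and only if $r \mathrel{\varepsilon_k} r'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k = 1, 2$, take variables $s_k$ and $s_k'$, and one variable $t_{k,E}$ for each class $E$ of $\varepsilon_k$. Put
\[
X_k := \{s_k, s_k'\} \cup \bigcup_E t_{k,E}E^{-1},
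\qquad
T_k := \{t_{k,E} : E \in R/\varepsilon_k\},
\qquad
V := R \cup X_1^{-1}T_1 \cup X_2^{-1}T_2.
\]
We claim that the variables can be assigned so that
\begin{align}
X_k^{-1}t_{k,E} \cap R &= E && \text{for every class } E \text{ of } \varepsilon_k, \label{eq:fibre} \\
X_k^{-1}w &\nsubseteq V && \text{for every } w \in X_kR \setminus T_k. \label{eq:cover}
\end{align}

Apart from the elements of $E$, each word for $X_k^{-1}t_{k,E}$ contains $t_{k,E}$ exactly once. So Eq.~\eqref{eq:fibre} follows from simple inequations.

For Eq.~\eqref{eq:cover}, first let $w = t_{k,E}e^{-1}r$ with $e \in E$ and $r \in R$. We require $s_k^{-1}w$ to differ from every word for $V$ that does not involve $s_k$, and these inequations are simple. The remaining elements of $V$ lie in $s_k^{-1}T_k$, so they differ from $s_k^{-1}w$ whenever $w \notin T_k$. Next let $w = s_kr$. We require $s_k'^{-1}w$ to differ from every word for $V$. These inequations are simple too, as no such word involves both $s_k$ and $s_k'$. The case $w = s_k'r$ is symmetric. The claim now follows from Lemma~\ref{lem:generic}.

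Apply Proposition~\ref{prop:realization} with
\[
U := (X_1^{-1}X_1R \cup X_2^{-1}X_2R) \setminus V
\]
to the subsets $R$ and $\{r\}$ ($r \in R$) of $V$. This gives $Z$ and the systems in (i). Since $Z \cap V = \emptyset$, the set $X_kZ$ is disjoint from $T_k$. Since $U \subseteq Z$, it contains $X_kR \setminus T_k$ by Eq.~\eqref{eq:cover}. Hence Eq.~\eqref{eq:fibre} yields
\[
X_k(Z \cup \{r\}) = X_kZ \cup \{t_{k,E}\},
\qquad\text{for } r \in E.
\]
By Eq.~\eqref{eq:fibre}, distinct classes $E$ have distinct elements $t_{k,E}$, and (ii) follows.
\end{proof}

\begin{theorem}
\label{thm:undecidable}
Let $S$ be a semigroup. Suppose that $S$ has an element of infinite order, or that there is no finite bound on the orders of its subgroups. Then the first-order theories of $\PP(S)$ and $\PF(S)$ are undecidable.
\end{theorem}

\begin{proof}
Let $\DD$ be $\PP(S)$ or $\PF(S)$. We interpret every non-empty finite set with two equivalence relations in $\DD$, by fixed formulas with parameters. Given such a structure, we apply Lemma~\ref{lem:equivalences} to a copy $(R, \varepsilon_1, \varepsilon_2)$ of it inside a group $G$, chosen as follows.

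If $S$ has arbitrarily large subgroups, let $G$ be a sufficiently large one, and let $c$ be its identity. Otherwise, let $c \in S$ have infinite order, and let $G$ be the infinite cyclic group generated by $c$, whose positive powers we identify with those in $S$. In this second case, we translate $X_1$, $X_2$, and each component of the systems so that its least exponent is $0$. We also translate $Z$ and $R$ simultaneously so that all their exponents are at least $2$. Properties (i) and (ii) are unaffected.

If $A$ is $X_1$, $X_2$, or a component of one of the systems, put $A^\sharp := Ac \subseteq S$, and extend this notation to systems. Put also $Z^\sharp := c^{-1}Z \subseteq S$. Then $cZ^\sharp = Z$, and $A^\sharp Y = A(cY)$ for every $Y \in \DD$, where the identity of $G$ acts trivially on $cS$.

Let $\bA$ be $\bB$ or one of the $\bA_r$. Its components contain the identity of $G$. So $Y \equiv_{\bA^\sharp} Z^\sharp$ implies $cY \subseteq A_1^\sharp Y = A_1Z \subseteq G$. Consequently,
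\begin{equation}
\label{eq:transfer}
Y \equiv_{\bA^\sharp} Z^\sharp \text{ in } \DD
\iff
cY \subseteq G \text{ and } cY \equiv_\bA Z \text{ in } \PP(G).
\end{equation}

Write $Y \approx Y'$ for $\{c\}Y = \{c\}Y'$. Let $\mathcal R$ be the family of all $Y \in [Z^\sharp]_{\bB^\sharp}$ with $Y \not\approx Z^\sharp$ for which some system $\mathbf C$ over $\DD$ satisfies
\begin{equation}
\label{eq:atom}
Y \equiv_{\mathbf C} Z^\sharp,
\quad\text{and every } Y' \in [Z^\sharp]_{\mathbf C} \text{ has } Y' \approx Y \text{ or } Y' \approx Z^\sharp.
\end{equation}
We claim that $Y \in \mathcal R$ if and only if $cY = Z \cup \{r\}$ for some $r \in R$.

If $cY = Z \cup \{r\}$, then $Y \in \mathcal R$ by (i) and Eq.~\eqref{eq:transfer}, with $\mathbf C = \bA_r^\sharp$. Conversely, let $Y \in \mathcal R$. By (i) and Eq.~\eqref{eq:transfer}, we have $cY = Z \cup W$ for some non-empty $W \subseteq R$. Pick $y \in Y$ with $cy \in W$. The set $Y' := Z^\sharp \cup \{y\}$ lies between $Z^\sharp$ and $Z^\sharp \cup Y$, so it belongs to $[Z^\sharp]_{\mathbf C}$ by Remark~\ref{rem:convex}. As $Y' \not\approx Z^\sharp$, Eq.~\eqref{eq:atom} gives $Y' \approx Y$. Thus $W = \{cy\}$, and the claim is proved.

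Each $r \in R$ arises in this way, from $Y = Z^\sharp \cup \{c^{-1}r\}$. So $\mathcal R$ modulo $\approx$ is a copy of $R$. By (ii), the equation $X_k^\sharp Y = X_k^\sharp Y'$ defines $\varepsilon_k$ on this copy. The formulas used are independent of $(R, \varepsilon_1, \varepsilon_2)$, and their parameters are $\{c\}$, $Z^\sharp$, $\bB^\sharp$, $X_1^\sharp$, and $X_2^\sharp$.

Consider the set of sentences true in every non-empty structure that these formulas interpret in $\DD$, for any choice of parameters. It contains all valid sentences, and it is contained in the theory of finite sets with two equivalence relations. It is therefore undecidable. Since it reduces to the theory of $\DD$, that theory is undecidable too.
\end{proof}

\begin{corollary}
\label{cor:dichotomy}
Let $S$ be a cancellative semigroup, a finitely generated commutative semigroup, or a finitely generated semigroup of matrices over a field. Then the theory of $\PF(S)$ is decidable if and only if $S$ is finite, and the same holds for $\PP(S)$.
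\end{corollary}

\begin{proof}
Finite structures have decidable theories, so let $S$ be infinite. A periodic cancellative semigroup is a group. A periodic, finitely generated commutative semigroup is finite, and so is a periodic, finitely generated semigroup of matrices over a field \cite{MZ}. In each case, $S$ is an infinite group or has an element of infinite order, and Theorem~\ref{thm:undecidable} applies.
\end{proof}

Some hypothesis beyond infiniteness is needed in Theorem~\ref{thm:undecidable}. If $S$ is an infinite left-zero semigroup, then so are $\PP(S)$ and $\PF(S)$, and their theory is decidable.

\end{document}
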